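\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem*{thrm*}{Theorem}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\mathcal{D}^{1,2}(\bG)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
We prove a sharp affine form of the $L^2$ Folland-Stein inequality and find all its extremals. On the Heisenberg group, the trace of the horizontal energy matrix in the inequality of Jerison and Lee is replaced by its determinant, with no loss in the constant. Equivalently, among left-invariant metrics of a given volume, those compatible with the contact structure are the only ones with the largest Folland-Stein constant. On the quaternionic Heisenberg group, and on every other group of Heisenberg type, the same holds for Hermitian metrics.
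\end{abstract}

\title[The affine $L^2$ Folland-Stein inequality]
{The optimal constant in the affine $L^2$ Folland-Stein inequality on groups of Heisenberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper studies how the optimal constant in the $L^2$ Folland-Stein inequality depends on the sub-Laplacian. In Euclidean space there is nothing to study, since any two flat metrics differ by a linear map. On the Heisenberg group of dimension $2n+1$ the left-invariant horizontal metrics have $n-1$ moduli, up to automorphisms and scaling, and the optimal constant is known at a single point of this moduli space. We show that this point is the unique global extremum. The result can be written as one inequality, invariant under the symplectic group, which is stronger than the inequality of Jerison and Lee and has the same constant. We also prove its quaternionic counterpart, which strengthens the theorem of Ivanov, Minchev and Vassilev \cite{IMV}.

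It is convenient to treat all groups of Heisenberg type \cite{K} together. Let $J_1,\dots,J_k$, $k\geq1$, be skew-symmetric $m\times m$ matrices such that
\begin{equation}\label{e:clifford}
J_aJ_b+J_bJ_a=-2\delta_{ab}I,
\end{equation}
and put $J_t=\sum_a t_aJ_a$ for $t\in\R^k$. The corresponding group is $\bG=\R^m\times\R^k$ with the product
\begin{equation}\label{e:group}
(x,t)(x',t')=\bigl(x+x',\ (t_a+t'_a+2\ip{J_ax}{x'})_{a=1}^k\bigr)
\end{equation}
and the dilations $\delta_r(x,t)=(rx,r^2t)$. Its homogeneous dimension is $Q=m+2k$, and we set $2^*=2Q/(Q-2)$. For $k=1$, $m=2n$ this is the Heisenberg group. The quaternionic Heisenberg group is obtained when $\R^m=\mathbb H^n$ and $J_1,J_2,J_3$ are the left multiplications by $-\mathbf i,-\mathbf j,-\mathbf k$. The horizontal gradient $\nabla=(X_1,\dots,X_m)$ is formed by the left-invariant fields
\[
X_i=\partial_{x_i}+2\sum_a(J_ax)_i\,\partial_{t_a}.
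\]
By the inequality of Folland and Stein \cite{FS}, \cite{F}, the completion $\dom$ of $C_0^\infty(\bG)$ in the norm $\norm{\nabla u}_2$ is a subspace of $L^{2^*}(\bG)$. The \emph{energy matrix} of $u\in\dom$ is
\[
M(u)=\Bigl(\int_{\bG}X_iu\,X_ju\Bigr)_{i,j=1}^m .
\]

A positive definite symmetric matrix $C$ defines the left-invariant metric $C^{-1}$ and the sub-Laplacian $\sum C_{ij}X_iX_j$. We put
\begin{equation}\label{e:LambdaC}
\mathcal E_C(u)=\int_{\bG}\ip{C\nabla u}{\nabla u}=\tr\bigl(CM(u)\bigr),\qquad
\Lambda(C)=\inf\bigl\{\mathcal E_C(u):\ \norm u_{2^*}=1\bigr\}.
\end{equation}
Thus $\Lambda(C)^{-1/2}$ is the optimal Folland-Stein constant of this metric. We shall use the following existence theorem, which is a special case of a result valid for any basis of the first layer of any Carnot group.

\begin{thrm*}[\cite{V}]
For every positive definite $C$ the infimum in \eqref{e:LambdaC} is attained in $\dom$.
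\end{thrm*}

For $C=I$ the minimizers are known. Let
\begin{equation}\label{e:U}
U=\bigl[(1+|x|^2)^2+|t|^2\bigr]^{-(Q-2)/4},\qquad
\Lambda=m(Q-2)\left[\frac{\pi^{(m+k)/2}\,\Gamma\bigl(\frac{m+k}2\bigr)}{\Gamma(m+k)}\right]^{2/Q}.
\end{equation}
We call a function \emph{standard} if it is obtained from a real multiple of $U$ by a left translation and a dilation.

\begin{thrm*}[\cite{JL}, \cite{IMV}, \cite{CLZ}, \cite{Y}, \cite{Yz}]
On a group of Heisenberg type
\begin{equation}\label{e:FS}
\Lambda\norm u_{2^*}^2\leq\tr M(u),
\end{equation}
with equality exactly for the standard functions.
\end{thrm*}

This is due to Jerison and Lee \cite{JL} for the Heisenberg group, to Ivanov, Minchev and Vassilev \cite{IMV} for the quaternionic group, and to Christ, Liu and Zhang \cite{CLZ} for the octonionic group. For all groups of Heisenberg type the constant was predicted by Garofalo and Vassilev \cite{GV} and established by Q.~Yang \cite{Y}, and the cases of equality were found by Z.~Yang \cite{Yz}. There are also sharp inequalities of other orders \cite{FL}, classifications of the positive solutions of the Yamabe equation \cite{JL}, \cite{IMV2}, \cite{Li}, \cite{Lin}, and the recent solution of Pansu's isoperimetric problem in \cite{CKL}. All these results concern the metric of Heisenberg type, and their proofs identify a minimizer or a solution with an explicit model. For the other metrics on the same groups no explicit model is known, and to our knowledge no sharp lower bound for $\Lambda(C)$ in terms of $\det C$ has been proved.

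In $\R^m$ the sharp Sobolev inequality has a stronger, affine invariant form, found by Zhang \cite{Z} for $p=1$ and by Lutwak, Yang and Zhang \cite{LYZ} for $p>1$. For $p=2$ it replaces $\tr M(u)$ by the smaller quantity $m(\det M(u))^{1/m}$, and it follows from the usual inequality by a linear change of variables. On $\bG$ most linear maps do not respect the group law, so this reduction is not available.

We call a symmetric matrix \emph{Hermitian} if it commutes with $J_1,\dots,J_k$. The Hermitian part $M^\natural$ of a symmetric matrix $M$ is the average of $\gamma M\gamma^{-1}$ over the finite group of orthogonal matrices $\gamma$ generated by the $J_a$. On the quaternionic Heisenberg group $M^\natural$ is a quaternionic Hermitian $n\times n$ matrix, and $\det M^\natural$ is the fourth power of its Moore determinant. Our main result is the following.

\begin{thrm}\label{t:main}
Let $\bG$ be a group of Heisenberg type and let $\Lambda$ be the constant in \eqref{e:U}.

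a) For every positive definite Hermitian $C$ we have
\begin{equation}\label{e:main}
\Lambda(C)\ \geq\ \Lambda\,(\det C)^{\frac1{Q-2}}\Bigl(\frac{\tr C}m\Bigr)^{\frac{2k-2}{Q-2}}\ \geq\ \Lambda\,(\det C)^{1/m}.
\end{equation}
The first inequality is an equality if and only if $C$ is a multiple of $I$.

b) For every $u\in\dom$ we have
\begin{equation}\label{e:affine}
\Lambda\norm u_{2^*}^2\ \leq\ m\,\bigl(\det M(u)^\natural\bigr)^{1/m},
\end{equation}
with equality if and only if $u$ is standard.

c) Let $\bG$ be the Heisenberg group of dimension $2n+1$. Then for every $u\in\dom$
\begin{equation}\label{e:symplectic}
\Lambda\norm u_{2^*}^2\ \leq\ 2n\,\bigl(\det M(u)\bigr)^{1/(2n)},
\end{equation}
with equality if and only if $u(x,t)=v(Ax,t)$, where $v$ is standard and $A$ is symplectic. Moreover, $\Lambda(C)\geq\Lambda(\det C)^{1/(2n)}$ for every positive definite symmetric $C$, with equality if and only if $C=cAA^T$ with $c>0$ and $A$ symplectic.
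\end{thrm}

By the inequality of the arithmetic and geometric means, \eqref{e:affine} implies \eqref{e:FS}. Hadamard's determinant inequality gives product inequalities with sharp constants. On the Heisenberg group and on the quaternionic Heisenberg group they read, respectively,
\[
\Lambda\norm u_{2^*}^2\leq 2n\prod_{i=1}^{2n}\norm{X_iu}_2^{1/n},\qquad\qquad
\Lambda\norm u_{2^*}^2\leq n\prod_{j=1}^{n}\norm{\nabla_ju}_2^{2/n},
\]
where $\nabla_j$ consists of the four fields belonging to the $j$-th quaternionic variable. An $L^1$ inequality of the first kind, without the optimal constant, was obtained by F\"assler and Pinamonti \cite{FP}.

\begin{rmrk}
An affine inequality can fail on a Carnot group, whatever the constant. On the product of the three-dimensional Heisenberg group with a line, replace $u(x,t,w)$ by $u(\lambda x,\lambda^2t,\lambda^{-2}w)$. Then $(\det M)^{1/3}$ is multiplied by $\lambda^{-2}$, while $\norm u_{2^*}^2$ is multiplied by $\lambda^{-6/5}$.
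\end{rmrk}

The proof starts from the method of Frank and Lieb \cite{FL}, which was also used in \cite{IMV}. One centers a minimizer, as in Szeg\H o \cite{Sz} and Hersch \cite{He}, see also \cite{BFM}, and tests its second variation with the coordinates of a sphere. When $C$ is not a multiple of $I$ this cannot identify the minimizer, and we use it for a different purpose. Combined with a Hardy identity for a second metric, which depends nonlinearly on $C$, it gives a linear inequality for the energy matrix of the unknown minimizer. Since that matrix controls the derivative of $\Lambda(C)$, we obtain a differential inequality on the space of metrics. We then integrate it along a flow which preserves the middle term of \eqref{e:main} and converges to a multiple of $I$.

The map to the sphere and the case $C=I$ of Lemmas \ref{l:sphere} and \ref{l:hardy} are in \cite{Y}. The centering Lemma \ref{l:center} is from \cite{Yz}, and we include its short proof.

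\begin{conv}
Throughout the paper:
\begin{itemize}
\item functions are real valued, and integrals are taken over $\bG$ with respect to the Lebesgue measure $dx\,dt$, which is a Haar measure;
\item $X_v=\sum_iv_iX_i$ for $v\in\R^m$, and $\dv V=\sum_iX_iV_i$ for $V:\bG\to\R^m$;
\item a minimizer for $C$ is a function which attains the infimum in \eqref{e:LambdaC}, so that $\norm u_{2^*}=1$;
\item for a positive definite Hermitian $C$ we write
\begin{equation}\label{e:K}
\tau=\tr C,\qquad K=\tau I+2(k-1)C.
\end{equation}
\end{itemize}
\end{conv}

\section{Hermitian metrics on groups of Heisenberg type}

This section contains two identities. They involve the same weight, which does not depend on the metric, and this is what allows them to be combined later.

Put $J_0=I$, and for $\alpha=(\alpha_0,\dots,\alpha_k)\in\R^{k+1}$ let $L_\alpha=\sum_{a=0}^k\alpha_aJ_a$. By \eqref{e:clifford},
\begin{equation}\label{e:L}
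L_\alpha L_\beta^T+L_\beta L_\alpha^T=2\ip\alpha\beta I.
\end{equation}
In particular $L_\alpha$ is $|\alpha|$ times an orthogonal matrix. We introduce the functions
\[
\sigma=1+|x|^2,\qquad F=(\sigma,t)\in\R^{k+1},\qquad D=|F|^2,\qquad \xi=L_Fx=\sigma x+J_tx .
\]
Then $U=D^{-(Q-2)/4}$, and the definition of the fields $X_i$ gives
\begin{equation}\label{e:gradF}
\nabla F_a=2J_ax\quad(0\leq a\leq k),\qquad \nabla D=4\xi .
\end{equation}
If $P$ is Hermitian, then it commutes with every $L_\alpha$, and $PJ_t$ is skew-symmetric. Hence
\begin{equation}\label{e:herm}
\ip{PJ_ay}{J_az}=\ip{Py}z,\qquad \ip{Px}{J_tx}=0=\tr(PJ_t),\qquad \ip{P\xi}\xi=D\ip{Px}x .
\end{equation}
Integrating first in $t$ and then in $x$, we also find
\begin{equation}\label{e:volume}
\int D^{-Q/2}=\frac{\pi^{k/2}\,\Gamma(\frac{m+k}2)}{\Gamma(Q/2)}\int_{\R^m}\sigma^{-(m+k)}dx
=\frac{\pi^{(m+k)/2}\,\Gamma(\frac{m+k}2)}{\Gamma(m+k)} .
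\end{equation}
By H\"older's inequality, the quadratic form $\int u^2/D$ is therefore continuous on $\dom$.

Let $e_0=(1,0,\dots,0)\in\R^{k+1}$ and $\zeta=F/D$. The map to the sphere is
\begin{equation}\label{e:omega}
\omega=\bigl(2L_\zeta^Tx,\ 2\zeta-e_0\bigr)=\Bigl(\frac{2(\sigma x-J_tx)}D,\ \frac{2\sigma}D-1,\ \frac{2t}D\Bigr)\in\R^{m+k+1}.
\end{equation}
For the complex and quaternionic Heisenberg groups it is the inverse of the Cayley transform.

\begin{lemma}\label{l:sphere}
We have $|\omega|=1$. If $C$ is positive definite and Hermitian and $u\in\dom$, then $u\omega_l\in\dom$ for every component $\omega_l$ of $\omega$, and
\begin{equation}\label{e:sum}
\sum_l\mathcal E_C(u\omega_l)=\mathcal E_C(u)+4\tau\int\frac{u^2}D .
\end{equation}
\end{lemma}

\begin{proof}
Since $|\zeta|^2=1/D$, we have $|\omega|^2=(4|x|^2+4-4\sigma)/D+1=1$.

Fix $v\in\R^m$ and denote the derivative along $X_v$ by a dot. Then $\dot x=v$, $\dot F_a=2\ip{J_ax}v$ and
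\[
\dot\zeta=\frac{\dot F}D-\frac{2\ip F{\dot F}}{D^2}F,\qquad |\dot\zeta|=\frac{|\dot F|}D .
\]
It follows that
\[
\tfrac14|\dot\omega|^2=|L_{\dot\zeta}^Tx+L_\zeta^Tv|^2+|\dot\zeta|^2
=\frac{\sigma|\dot F|^2}{D^2}+\frac{|v|^2}D+2\ip{L_\zeta L_{\dot\zeta}^Tx}v .
\]
By \eqref{e:L},
\[
D^2L_\zeta L_{\dot\zeta}^T=L_FL_{\dot F}^T-2\ip F{\dot F}I=-L_{\dot F}L_F^T=-\sigma L_{\dot F}+L_{\dot F}J_t .
\]
Since $2\ip{L_{\dot F}x}v=|\dot F|^2$, the terms containing $\sigma|\dot F|^2$ cancel, and we are left with
\[
\tfrac14|X_v\omega|^2=\frac{|v|^2}D+\frac4{D^2}\sum_{a=0}^k\ip{J_ax}v\ip{J_aJ_tx}v .
\]
Now add these identities as $v$ runs over the columns of $C^{1/2}$. The last sum becomes $\sum_a\ip{CJ_ax}{J_aJ_tx}$, which vanishes by \eqref{e:herm}. Thus
\begin{equation}\label{e:gradomega}
\sum_l\ip{C\nabla\omega_l}{\nabla\omega_l}=\frac{4\tau}D .
\end{equation}
For $u\in C_0^\infty(\bG)$, formula \eqref{e:sum} follows from \eqref{e:gradomega} and $\sum_l\omega_l\nabla\omega_l=0$. It shows that multiplication by $\omega_l$ is bounded on $\dom$, and it extends to this space by density.
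\end{proof}

The second identity bounds the last integral in \eqref{e:sum} by the energy of the matrix $C^2K^{-1}$.

\begin{lemma}\label{l:hardy}
Let $C$ be positive definite and Hermitian. For every $u\in\dom$ we have
\begin{equation}\label{e:hardy}
\tr\bigl(C^2K^{-1}M(u)\bigr)-\tau\int\frac{u^2}D
=\int\Bigl|K^{-1/2}C\nabla u+\frac uD\,K^{1/2}\xi\Bigr|^2 .
\end{equation}
If $u\neq0$ and the right-hand side vanishes, then $C$ is a multiple of $I$ and $u$ is a multiple of $U$.
\end{lemma}

\begin{proof}
From \eqref{e:gradF} and \eqref{e:herm} we obtain
\[
\dv(C\xi)=\tr(CL_F)+2\sum_{a=0}^k\ip{CJ_ax}{J_ax}=\sigma\tau+2(k+1)\ip{Cx}x
\]
and $\ip{C\xi}{\nabla D}=4D\ip{Cx}x$. Since $K$ is Hermitian, this gives
\begin{equation}\label{e:div}
\dv\frac{C\xi}D=\frac{\sigma\tau+2(k-1)\ip{Cx}x}D=\frac{\tau+\ip{Kx}x}D=\frac\tau D+\frac{\ip{K\xi}\xi}{D^2}.
\end{equation}
Let $u\in C_0^\infty(\bG)$ and expand the square in \eqref{e:hardy}. The mixed term is
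\[
\int\ip{\nabla (u^2)}{C\xi/D}=-\int u^2\dv(C\xi/D),
\]
so \eqref{e:hardy} follows from \eqref{e:div}. For general $u$, take $u_j\in C_0^\infty(\bG)$ converging to $u$ in $\dom$. The identity for the differences $u_i-u_j$ shows that the vector fields on the right-hand side converge in $L^2$. Their limit is the field formed from $u$, since they converge to it in $L^2_{loc}$. This proves \eqref{e:hardy}.

Suppose that the right-hand side vanishes, that is,
\[
\nabla u=-\tfrac14\,u\,C^{-1}K\,\nabla\log D .
\]
Let $c$ be an eigenvalue of $C$, let $E$ be its eigenspace, and put $s(c)=\frac14(\tau/c+2k-2)$. Then $X_v(uD^{s(c)})=0$ for every $v\in E$. The space $E$ is invariant under each $J_a$, and
\[
[X_v,X_{J_av}]=4|v|^2\,\partial_{t_a},\qquad 1\leq a\leq k.
\]
Hence the distribution $uD^{s(c)}$ does not depend on $t$. Different eigenvalues give different exponents $s(c)$, and for fixed $x$ two different powers of $D$ are linearly independent functions of $t$. So if $u\neq0$, the matrix $C$ has only one eigenvalue. In that case $s(c)=(Q-2)/4$, and $u/U$ is annihilated by all the $X_i$ and $\partial_{t_a}$. It is therefore constant.
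\end{proof}

\section{The best constant in the affine Folland-Stein inequality}

The maps $\psi_{g,r}(h)=g\,\delta_r(h)$, where $g\in\bG$ and $r>0$, form a Lie group $S$. The substitution
\begin{equation}\label{e:subst}
u\mapsto r^{(Q-2)/2}\,u\circ\psi_{g,r}
\end{equation}
preserves both $\norm u_{2^*}$ and the whole matrix $M(u)$. We first use it to put the center of mass at the origin.

\begin{lemma}[\cite{Yz}]\label{l:center}
Let $\norm u_{2^*}=1$. After a substitution \eqref{e:subst} we have
\begin{equation}\label{e:center}
\int|u|^{2^*}\omega=0 .
\end{equation}
\end{lemma}

\begin{proof}
For $\psi=\psi_{g,r}$ put $D_\psi=r^2D\circ\psi^{-1}$ and
\[
\Phi(\psi)=\int|u|^{2^*}\log\frac{D_\psi}D .
\]
Let $d$ be the Carnot-Carath\'eodory distance, and let $|h|$ be the distance from $h$ to the identity. By homogeneity, $D_\psi(h)$ is comparable to $r^{-2}(r+d(g,h))^4$, with constants depending only on $\bG$. Put $b=1+r+|g|$ and $T=b^2/r$. The function $T$ is proper on $S$, and $T\geq4$. The triangle inequality gives
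\[
\frac rb\leq\frac{r+d(g,h)}{1+|h|}\leq b,
\]
so $|\log(D_\psi/D)|\leq2\log T+const$. Hence $\Phi$ is finite and continuous.

Consider a sequence in $S$ along which $T\to\infty$. After passing to a subsequence, either $b\to\infty$, or $r\to0$ and $g$ converges to a point $g_\infty$. In the first case $(r+d(g,h))/b\to1$ for every $h$. In the second case this quotient has a positive limit for every $h\neq g_\infty$. In both cases $\log(D_\psi/D)/\log T\to2$ almost everywhere, and $\Phi/\log T\to2$ by dominated convergence. It follows that $\Phi$ attains its minimum at some $\psi_0\in S$.

The substitution \eqref{e:subst} by $\psi_0$ changes $\Phi(\psi)$ into $\Phi(\psi_0\psi)-\Phi(\psi_0)$. We may thus assume that the minimum is at the identity. For $g=(y,w)$ we have
\[
D_\psi(x,t)=r^{-2}\Bigl[(r^2+|x-y|^2)^2+\sum_{a=1}^k\bigl(t_a-w_a+2\ip y{J_ax}\bigr)^2\Bigr].
\]
At the identity, the derivatives of $\log D_\psi$ in $y$, $r$ and $w$ are the three entries of \eqref{e:omega} multiplied by $-2$, $2$ and $-1$. Along a one-parameter subgroup $\psi_s$, the function $\partial_s\log D_{\psi_s}$ is its value at $s=0$ composed with $\psi_s^{-1}$, so it is uniformly bounded. We can therefore differentiate $\Phi$ under the integral sign, which gives \eqref{e:center}.
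\end{proof}

The next lemma is the only information we need about the minimizers. For a positive definite Hermitian $C$ define
\begin{equation}\label{e:H}
H(C)=(Q-2)\,C^2K^{-1}-C=CK^{-1}(mC-\tau I).
\end{equation}
The two expressions agree because $Q-2=m+2(k-1)$. The matrix $H(C)$ is positive in the directions where $C$ exceeds its mean eigenvalue, and negative where $C$ is below it.

\begin{lemma}\label{l:key}
Let $C$ be positive definite and Hermitian, and let $u$ be a minimizer for $C$. If $C$ is not a multiple of $I$, then
\begin{equation}\label{e:key}
\tr\bigl(H(C)M(u)\bigr)>0 .
\end{equation}
If $C=I$, then $u$ is standard and $\Lambda(I)=\Lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:center} we may assume \eqref{e:center}. Since $\omega_l$ is bounded, Taylor's formula gives
\[
\norm{u+\varepsilon u\omega_l}_{2^*}^2=1+(2^*-1)\,\varepsilon^2\int|u|^{2^*}\omega_l^2+O(\varepsilon^3).
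\]
The function $\varepsilon\mapsto\mathcal E_C(u+\varepsilon u\omega_l)-\Lambda(C)\norm{u+\varepsilon u\omega_l}_{2^*}^2$ is non-negative and vanishes at $0$. As $\Lambda(C)=\mathcal E_C(u)$, we obtain
\[
\mathcal E_C(u\omega_l)\geq(2^*-1)\,\mathcal E_C(u)\int|u|^{2^*}\omega_l^2 .
\]
We sum over $l$ and apply Lemma \ref{l:sphere}, noting that $2^*-2=4/(Q-2)$. This proves the first of the inequalities
\begin{equation}\label{e:chain}
\tr\bigl(CM(u)\bigr)\ \leq\ (Q-2)\,\tau\int\frac{u^2}D\ \leq\ (Q-2)\tr\bigl(C^2K^{-1}M(u)\bigr).
\end{equation}
The second follows from Lemma \ref{l:hardy}, and it is strict if $C$ is not a multiple of $I$. This is \eqref{e:key}.

If $C=I$, then $K=(Q-2)I$ and the two ends of \eqref{e:chain} coincide. By Lemma \ref{l:hardy}, $u$ is a multiple of $U$. Since $U^2/D=U^{2^*}=D^{-Q/2}$, equality in \eqref{e:chain} gives
\[
\Lambda(I)=m(Q-2)\Bigl(\int D^{-Q/2}\Bigr)^{2/Q},
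\]
which equals $\Lambda$ by \eqref{e:volume}.
\end{proof}

Inequality \eqref{e:key} says that $\Lambda(C)$ decreases in the direction $-H(C)$. We now follow this direction. Put
\[
\Psi(C)=(\det C)^{\frac1{Q-2}}\Bigl(\frac{\tr C}m\Bigr)^{\frac{2k-2}{Q-2}},
\]
and note that $\Psi(cI)=c$.

\begin{lemma}\label{l:flow}
Let $C_0$ be positive definite and Hermitian. The equation
\begin{equation}\label{e:flow}
\frac{d}{ds}C_s=-H(C_s)
\end{equation}
has a positive definite Hermitian solution for all $s\geq0$. Along it $\Psi(C_s)$ is constant, and $C_s\to\Psi(C_0)I$ as $s\to\infty$.
\end{lemma}

\begin{proof}
The eigenspaces $E_j$ of $C_0$ are invariant under the $J_a$. We look for a solution equal to $c_j(s)I$ on $E_j$; such a matrix is Hermitian. Equation \eqref{e:flow} becomes
\[
c_j'=-c_j\,\frac{mc_j-\tau}{\tau+2(k-1)c_j},\qquad \tau=\sum_jc_j\dim E_j .
\]
All the $c_j$ solve the same scalar equation with coefficient $\tau(s)$, so their order is preserved. Let $c_+$ be the largest and $c_-$ the smallest. Since $mc_-\leq\tau\leq mc_+$, the function $c_+$ is non-increasing and $c_-$ is non-decreasing. Hence the solution exists and is positive definite for all $s\geq0$.

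The denominators are at most $(Q-2)c_+$. Therefore $\rho=c_+/c_-$ satisfies
\[
\frac{\rho'}\rho\leq-\frac{(mc_+-\tau)+(\tau-mc_-)}{(Q-2)c_+},\qquad\text{that is,}\qquad
\rho'\leq-\frac m{Q-2}(\rho-1).
\]
Thus $\rho\to1$, and $C_s$ converges to $cI$ for some $c>0$. Finally, by \eqref{e:K} and \eqref{e:H},
\[
(Q-2)\frac d{ds}\log\Psi(C_s)=-\tr(C^{-1}H)-\frac{2(k-1)}\tau\tr H
=-\frac{\tr(C^{-1}KH)}\tau=-\frac{\tr(mC-\tau I)}\tau=0,
\]
where $C=C_s$ and $H=H(C_s)$. It follows that $c=\Psi(cI)=\Psi(C_0)$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{t:main}]
a) The function $\Lambda(C)$ is monotone in $C$ and homogeneous of degree one, hence continuous on the positive definite matrices. By Lemma \ref{l:key}, $\Lambda(cI)=c\Lambda$, so multiples of $I$ give equality.

Let $C_s$ be the solution of \eqref{e:flow} with $C_0=C$, and put $f(s)=\Lambda(C_s)$. For each $s$ choose a minimizer $u_s$ for $C_s$, which exists by \cite{V}. Using it as a test function at time $s+h$, we find
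\[
f(s+h)-f(s)\leq\tr\bigl((C_{s+h}-C_s)M(u_s)\bigr).
\]
Consequently,
\begin{equation}\label{e:dini}
\limsup_{h\downarrow0}\frac{f(s+h)-f(s)}h\leq-\tr\bigl(H(C_s)M(u_s)\bigr)\leq0 .
\end{equation}
The last step uses Lemma \ref{l:key} and the fact that $H$ vanishes at multiples of $I$. A continuous function whose upper right derivative is everywhere non-positive is non-increasing. By Lemma \ref{l:flow},
\[
\Lambda(C)=f(0)\geq\lim_{s\to\infty}f(s)=\Lambda\bigl(\Psi(C)I\bigr)=\Psi(C)\,\Lambda .
\]
If $C$ is not a multiple of $I$, the last inequality in \eqref{e:dini} is strict at $s=0$. Then $f(h)<f(0)$ for small $h>0$, and so $\Lambda(C)>\Psi(C)\Lambda$. The second inequality in \eqref{e:main} follows from $\tr C\geq m(\det C)^{1/m}$.

b) Let $u\neq0$. If $X_vu=0$ for some $v\neq0$, then $u$ is invariant under right translation by the non-compact subgroup $\{(sv,0):s\in\R\}$. This is impossible for a non-zero function in $L^{2^*}(\bG)$. Hence $M=M(u)$ is positive definite, and so is $M^\natural$. The matrix $C=(M^\natural)^{-1}$ is Hermitian, and therefore $\tr(CM)=\tr(CM^\natural)=m$. Part a) gives
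\[
m=\mathcal E_C(u)\geq\Lambda(C)\norm u_{2^*}^2\geq\Lambda\,(\det M^\natural)^{-1/m}\norm u_{2^*}^2,
\]
which is \eqref{e:affine}. If equality holds, then $C$ is a multiple of $I$ and $u/\norm u_{2^*}$ is a minimizer for $I$. By Lemma \ref{l:key}, $u$ is standard. Conversely, for a standard function the two ends of
\[
\Lambda\norm u_{2^*}^2\leq m(\det M^\natural)^{1/m}\leq\tr M^\natural=\tr M
\]
are equal, so equality holds in \eqref{e:affine}.

c) Let $k=1$ and $J=J_1$. If $A$ is symplectic, that is, $A^TJA=J$, then $\det A=1$ and $(x,t)\mapsto(Ax,t)$ is a measure preserving automorphism of $\bG$. The function $u_A(x,t)=u(Ax,t)$ satisfies
\begin{equation}\label{e:cov}
\norm{u_A}_{2^*}=\norm u_{2^*},\qquad M(u_A)=A^TM(u)A .
\end{equation}
We use Williamson's theorem \cite{W} in the following form: for every positive definite symmetric $P$ there is a symplectic $A$ such that $A^TPA$ commutes with $J$.

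For $u\neq0$ take $P=M(u)$. Then $M(u_A)$ is Hermitian and has the same determinant as $M(u)$. Part b), applied to $u_A$, gives \eqref{e:symplectic} and shows that equality forces $u_A$ to be standard. Conversely, standard functions give equality, because $2n(\det M)^{1/(2n)}\leq\tr M$. By \eqref{e:cov}, so do their symplectic images.

Finally, the symplectic group is closed under transposition. Hence every positive definite symmetric $C$ can be written as $AC'A^T$ with $A$ symplectic and $C'$ Hermitian. By \eqref{e:cov} we have $\Lambda(C)=\Lambda(C')$, and $\det C=\det C'$. The last assertion now follows from part a).
\end{proof}

\begin{rmrk}
There is an elementary upper bound to set beside \eqref{e:main}. For Hermitian $C$ take the test function $U(C^{-1/2}x,t/b)$ with $b^2=\tr(C^2)/m$. In the variables $y=C^{-1/2}x$ and $t'=t/b$ its energy density is $|\nabla_yU|^2+4b^{-2}|Cy|^2|\nabla_{t'}U|^2$. Averaging over the spheres $|y|=const$ gives
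\[
\Lambda(C)\leq\Lambda\,(\det C)^{1/Q}\bigl(\tr(C^2)/m\bigr)^{k/Q}.
\]
For example, consider the non-isotropic Heisenberg group with orthonormal fields $\partial_{x_j}+2a_jy_j\partial_t$ and $\partial_{y_j}-2a_jx_j\partial_t$, where $a_j>0$. Let $\Lambda_a$ be the infimum of its Folland-Stein quotient with respect to the Lebesgue measure. Then $\Lambda_a=(\det C)^{-1/Q}\Lambda(C)$, where $C$ equals $a_j$ on the $j$-th coordinate plane, and so
\[
(a_1\cdots a_n)^{1/n}\ \leq\ \Bigl(\frac{\Lambda_a}\Lambda\Bigr)^{n+1}\ \leq\ \Bigl(\frac{a_1^2+\dots+a_n^2}n\Bigr)^{1/2}.
\]
\end{rmrk}

\begin{rmrk}
On the Heisenberg group Theorem \ref{t:main} covers all left-invariant horizontal metrics. For $k\geq2$ it covers the Hermitian ones and their images under automorphisms. In particular, it adds nothing to \eqref{e:FS} when $\R^m$ is an irreducible Clifford module, as for the seven-dimensional quaternionic group and the octonionic group. We do not know whether $M(u)^\natural$ can be replaced by $M(u)$ in \eqref{e:affine} when $k\geq2$.
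\end{rmrk}

\end{document}
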